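# Quantum heat distributions with guaranteed accuracy at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a method that computes the entire distribution of the heat exchanged between a finite quantum system and an Ohmic bosonic bath, with a proven error in total variation, at any coupling strength. For the spin-boson model at positive temperature, error $\varepsilon$ requires only $O(\log^2(1/\varepsilon))$ values of the characteristic function, however long the evolution. Each value is an ordinary four-point function whose influence functional contains no counting field. The method rests on two non-perturbative estimates. The exponential moments of the heat are bounded uniformly in time, and the characteristic function decays exponentially in the counting field until that field reaches the evolution time. At zero temperature, and for arbitrary coupling operators, the same accuracy is reached with a number of values linear in time. We also prove the high-temperature fluctuation-dissipation relation for heat, uniformly in time, for a class of systems that includes multipartite ones.

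## I. Introduction

The heat released by a small quantum device varies from run to run, and its rare large values can matter as much as its average. At strong coupling these fluctuations cannot be read from a master equation for the device, because heat is a property of the bath.

Popovic *et al.* [1] addressed this problem by extending the TEMPO algorithm [2] to the characteristic function $\chi_t(u)$ of the heat. They obtained the mean and variance by finite differences near $u=0$, tested convergence numerically, and reported that large $u$ was out of reach at long times. Other routes use hierarchical equations [3], reaction coordinates [4] or a thermofield heat operator [5]. Shubrook *et al.* [6] computed complete work distributions with process tensors, selecting the range of $u$ from the data and damping the signal before Fourier transformation. To our knowledge, none of these methods bounds the error of the resulting distribution.

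Rigorous error bounds [7,8] and complexity bounds [9,10] exist for system observables, but they are not enough. Any finite set of values of $\chi_t$ can be reproduced by a purely atomic distribution. One must therefore know beforehand how wide the true distribution is and how fine its structure can be. Time-uniform bounds on the width are known for bounded interactions and for quadratic bosonic models [11,12], and the spin-boson model is neither. We know of no time-uniform bound on the fine structure outside solvable models.

Here we prove both bounds at arbitrary coupling (Theorems 1 and 2). They lead to a reconstruction of the whole distribution with guaranteed accuracy (Theorem 3). At positive temperature, the number of simulations it needs is independent of the evolution time. We also prove the fluctuation-dissipation relation (FDR) that Ref. [1] observed numerically. All results are analytical.

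Section II defines the model and the heat distribution. Section III presents the estimates and the algorithm, Sec. IV applies them to the spin-boson model, and Sec. V concludes. The longer proofs are in the appendices. We set $\hbar=k_B=1$.

## II. Preliminaries

### A. Relaxation in a harmonic bath

A system of finite dimension $d$ is coupled to harmonic oscillators through

$$
H=H_S+H_B+S\otimes B,\qquad H_B=\sum_j\omega_ja_j^\dagger a_j,\qquad B=\sum_jg_j(a_j+a_j^\dagger).
$$

Here $H_S$ and $S\neq0$ are Hermitian, and $S$ has $d_S$ distinct eigenvalues. As in Ref. [1], the spectral density is

$$
J(\omega)=\sum_jg_j^2\delta(\omega-\omega_j)=2\alpha\omega e^{-\omega/\omega_c},
$$

with reorganisation energy $E_r=\alpha\omega_c$. The coupling $\alpha>0$ is arbitrary. The initial state is $\rho_S\otimes\rho_B$, with $\rho_B$ thermal at temperature $T=1/\beta\ge0$. The bath correlation function is

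$$
C(s)=\langle B(s)B(0)\rangle=\int_{-\infty}^{\infty}G(\omega)e^{-i\omega s}d\omega,\qquad G(\omega)=\frac{J(|\omega|)}{|1-e^{-\beta\omega}|}.
$$

### B. Heat statistics

The heat $Q$ is the difference between the outcomes of measuring $H_B$ at times $t$ and $0$. Its distribution $P_t$ has characteristic function

$$
\chi_t(u)=\langle e^{iHt}e^{iuH_B}e^{-iHt}e^{-iuH_B}\rangle=\langle U(t,0)^\dagger\,U(t+u,u)\rangle, \tag{1}
$$

where $U(s_2,s_1)$ is the propagator of $H_S+SB(s)$. By Wick's theorem, Eq. (1) depends on the bath only through $C$, and it is continuous under locally uniform convergence of $C$. This defines the continuum limit.

We work in the thermofield representation [5,13]. On the Fock space over $L^2(\mathbb R)$, with vacuum $|0\rangle$, set

$$
B(s)=\int\sqrt{G(\omega)}\,\big[e^{-i\omega s}a(\omega)+e^{i\omega s}a^\dagger(\omega)\big]d\omega,\qquad L_B=\int\omega\,a^\dagger(\omega)a(\omega)\,d\omega .
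$$

The propagator is explicit for $H_S=0$, and in general it follows from a norm-convergent Dyson series in $H_S$. It obeys $U(t+u,u)=e^{iuL_B}U(t,0)e^{-iuL_B}$.

Since $P_t$ is linear in $\rho_S$, it suffices to prove our estimates for a pure state $\psi$. Put $\Psi_0=\psi\otimes|0\rangle$. Then Eq. (1) says that $P_t$ is the spectral measure of $L_B$ in the vector $U(t,0)\Psi_0$. The spectrum of $L_B$ is absolutely continuous apart from the vacuum, so

$$
P_t(dQ)=p_0\,\delta(Q)\,dQ+f_t(Q)\,dQ. \tag{2}
$$

We measure errors in the total variation norm $\|\cdot\|_1$. An error $\varepsilon$ in this norm bounds the error in the probability of every event.

## III. Method

### A. An influence functional without the counting field

In Ref. [1], the two branches of the path integral are linked by the kernel $C(s-s'-u)$. It peaks at lag $u$, so the memory that must be retained grows with the counting field.

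This can be avoided by treating $u$ as a time, as in interferometric heat measurements [14] and in the generalised time axis of Ref. [6]. Add a qubit with flip operator $X$, prepared in $|0\rangle$, and let

$$
H'=H_B+|1\rangle\langle1|\otimes(H_S+S\otimes B).
$$

With $X(s)=e^{iH's}Xe^{-iH's}$, following the state of the qubit through the product gives

$$
\chi_t(u)=\langle X(0)X(t)X(t+u)X(u)\rangle,\qquad u\ge0. \tag{3}
$$

Negative $u$ follows by complex conjugation. The times in Eq. (3) first increase and then decrease, so this is an ordinary Keldysh correlation function. Its kernel is $C(s-s')$ for every $u$, and it can be evaluated with standard TEMPO or process-tensor methods. What remains is to decide which values of $u$ are needed.

### B. Width and fine structure of the distribution

The first estimate controls the tails.

**Theorem 1.** *For $|\lambda|<1/\omega_c$, all $T\ge0$ and all $t\ge0$,*

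$$
\langle e^{\lambda Q}\rangle\le d_S^4\exp\!\big[\,2d_S|\lambda|\,\|H_S\|+9|\lambda|\,\|S\|^2E_r+2\lambda^2\|S\|^2C_\lambda\big], \tag{4}
$$

*where $C_\lambda=\int G(\omega)e^{|\lambda\omega|}d\omega<\infty$.*

As in Refs. [11,12], energy conservation moves the counting field to the two ends of the evolution. The operators that appear there are now unbounded. Appendix A shows that commuting them through the evolution costs only a factor independent of $t$.

The second estimate controls the fine structure. Suppose that $S$ is invertible, let $s_{\min}$ be the smallest modulus of its eigenvalues, and put $r=s_{\min}/\|S\|$. Choose a frequency $\nu>0$ with

$$
\nu\ge14\,\|[H_S,S]\|/s_{\min},
$$

and let $G_\nu=\min_{|\omega|\le\nu}G(\omega)$.

**Theorem 2.** *Let $T>0$ and let $S$ be invertible. For all $t\ge0$ and all real $u$,*

$$
|\chi_t(u)|\le e^{1/24}\,e^{-\kappa\min(|u|,t)},\qquad 
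\kappa=\frac{r^2}{48\pi\lceil1/r\rceil}\min\Big\{\frac{r^2\nu}{4},\;2\pi^2\|S\|^2G_\nu\Big\}>0. \tag{5}
$$

The reason is that only one of the two propagators in Eq. (1) acts during an initial window of length $\min(u,t)$. Classical noise in that window therefore damps $\chi_t$, whereas noise acting on both propagators largely cancels. Appendix B extracts a train of weak, independent noise pulses from the thermal field and keeps the rest of the field to all orders.

Representing part of a bath by classical noise is standard [15], and related expansions have been used at weak coupling [16]. In our proof the small parameter is the pulse amplitude, which we are free to choose, so $\alpha$ need not be small. The proof uses only that $G$ is integrable and $G_\nu>0$.

A last, elementary estimate covers counting fields beyond $t$. Define

$$
\varphi(u)=\chi_t(u)-p_0,\qquad c_B=2\alpha(9+2T/\omega_c)\|S\|^2,\qquad u_*=2(1+\sqrt{c_B})(t+1/\omega_c).
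$$

**Lemma.** *For every $T\ge0$, $\varphi$ extends analytically to $\operatorname{Re}u>t$, and*

$$
|\varphi(u)|\le2\,(u_*/\operatorname{Re}u)^2\qquad\text{for }\operatorname{Re}u\ge u_*. \tag{6}
$$

The proof is in Appendix C.

### C. Reconstruction algorithm

Fix $0<\varepsilon\le1/2$ and write $\ell=\ln(1/\varepsilon)$. From now on, $c$ denotes positive constants that may depend on $\alpha,\omega_c,T,H_S$ and $S$, but not on $t$, $\varepsilon$ or $\rho_S$.

Let $M$ be the right side of Eq. (4) at $\lambda=1/(2\omega_c)$, and set

$$
R=2\omega_c\ln(16M/\varepsilon),\qquad\eta=\pi/R .
$$

The output is a Fourier sum, in the manner of classical inversion formulas [17]:

$$
\tilde P(dQ)=\Big[\tilde p\,\delta(Q)+\frac{\mathbf 1_{|Q|\le R}}{2R}\sum_k\tilde\varphi_k\,e^{-ik\eta Q}\Big]dQ. \tag{7}
$$

Its coefficients are obtained from computed values $\tilde\chi$ of Eq. (3) in one of two ways.

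*Long-time rule.* Suppose that Theorem 2 applies and that $t\ge u_0$, where $u_0=c\ell$. Take $\tilde p=0$ and $\tilde\varphi_k=\tilde\chi(k\eta)$ for $|k|\eta\le u_0$. Set all other coefficients to zero.

*General rule.* Obtain $\tilde p$ from one evaluation at large $u$. Take $\tilde\varphi_k=\tilde\chi(k\eta)-\tilde p$ for $|k|\eta\le2u_*$. Obtain further coefficients by Chebyshev interpolation on the intervals $[2^ju_*,2^{j+1}u_*]$.

Appendix D fixes the remaining parameters and proves our main result.

**Theorem 3.** *At any coupling strength, the algorithm returns a measure with*

$$
\|\tilde P-P_t\|_1\le\varepsilon
$$

*from $N$ values of $\chi_t$ at real points $0\le u\le c(1+t)^{3/2}/\varepsilon$, each known to within $\delta$. The following choices suffice.*

*(a) For every $T\ge0$ and every $S$, take $N\le c\,\ell(\ell+t)$ and $\delta=\varepsilon^2/[c(1+t)]$.*

*(b) For $T>0$ and invertible $S$, take $N\le c\,\ell^2$ and $\delta=\varepsilon^2/(c\ell)$, for all $t$. Once $t\ge u_0$, the points lie in $[0,u_0]$ and do not depend on $t$, and $\delta=\varepsilon/(c\ell)$ is enough.*

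The normalised positive part of $\tilde P$ is a probability distribution within $2\varepsilon$ of $P_t$, so it can be used for sampling. By Theorem 1 and the choice of $R$, the $n$th moment of $\tilde P$ has error $O(\varepsilon\ell^n)$. All moments thus follow from the same data, without numerical differentiation.

Theorem 3 turns any guarantee for system correlation functions into one for heat. For example, Theorem 9(a) of Ref. [10] treats a system of fixed dimension, initially uncorrelated with a thermal bath from a class that includes the Ohmic one. It states that a fixed-order correlator on a single-fold Keldysh contour of duration $t'$ is classically computable to error $\delta$ in time $2^{O(\log^3[(1+T)(1+t')/\delta])}$. Equation (3) is such a correlator. For a fixed model, the entire heat distribution is therefore computable to total variation error $\varepsilon$ in time

$$
2^{O(\log^3[(2+t)/\varepsilon])}.
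$$

This is the only statement in the paper that relies on Ref. [10].

## IV. Spin-boson model results

We now take $H_S=\omega_0S_z+\Omega S_x$ and $S=S_z$. Then $r=1$, and Theorem 2 holds for any $\nu\ge14|\Omega|$ with

$$
\kappa=\min\Big\{\frac{\nu}{192\pi},\;\frac{\pi G_\nu}{96}\Big\},\qquad G_\nu=\frac{2\alpha\nu\,e^{-\nu/\omega_c}}{e^{\beta\nu}-1}. \tag{8}
$$

### A. Independent boson model

For $\Omega=0$ the characteristic function is known exactly [1]:

$$
\ln\chi_t(u)=-\alpha\int_0^\infty\frac{d\omega}{\omega}e^{-\omega/\omega_c}(1-\cos\omega t)\Big[(1-\cos\omega u)\coth\frac{\beta\omega}{2}-i\sin\omega u\Big].
$$

This formula shows that our estimates have the right form. For every $t>0$, $\langle e^{\lambda Q}\rangle$ diverges at $\lambda=1/\omega_c$, so the upper limit in Theorem 1 is optimal. Taking $t\to\infty$ and using $\coth x\le1+1/x$ gives

$$
|\chi_\infty(u)|\ge e^{-\pi\alpha T|u|}(1+\omega_c^2u^2)^{-\alpha/2}.
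$$

The decay in Theorem 2 therefore cannot be faster than exponential. As $\alpha\to0$, the best choice of $\nu$ in Eq. (8) gives $\kappa\simeq\pi\alpha T/48$, which has the correct dependence on coupling and temperature. At $T=0$ the last inequality is an equality, so Theorem 2 needs positive temperature.

### B. Finite tunnelling

For $\Omega\neq0$ no closed form is available, but Eq. (8) is positive for every coupling, bias and positive temperature. The atom in Eq. (2) then obeys $p_0\le e^{1/24}e^{-\kappa t}$, because $\chi_t(u)\to p_0$ as $u\to\infty$.

We also obtain information about equilibration. Suppose that $P_t$ converges weakly along a sequence $t\to\infty$. The limit satisfies $|\chi(u)|\le e^{1/24}e^{-\kappa|u|}$, so it has a density that is analytic in the strip $|\operatorname{Im}Q|<\kappa$.

Moreover, the long-time rule approximates every late $P_t$ to within $\varepsilon$ using one fixed finite set of values of $\chi_t$. These values converge, so the sequence is Cauchy in total variation. It therefore converges in that norm, and by Theorem 1 all its moments converge too.

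### C. Fluctuation-dissipation relation for the heat

Reference [1] found numerically that $\operatorname{Var}Q\approx2T\langle Q\rangle$ at high temperature and long times, for the unbiased model started in $|{\uparrow}\rangle$. It left multipartite systems as an open question. Theorem 1 gives a proof at all times.

**Corollary.** *Let $H_S$ and $S$ be real matrices of any finite dimension, and let $\rho_S=\mathbb 1/d$. Then for all $T>0$ and $t\ge0$,*

$$
\big|\operatorname{Var}Q-2T\langle Q\rangle\big|\le\frac{7d_S^4E^4}{T^2}, \tag{9}
$$

*where*

$$
E=2\omega_c+2d_S\|H_S\|+9\|S\|^2E_r+4\|S\|\sqrt{E_r(\omega_c+T)} .
$$

*The same bound holds for the unbiased spin-boson model with any initial state satisfying $\langle S_x\rangle=0$.*

The right side of Eq. (9) stays bounded as $T\to\infty$. Hence $\langle Q\rangle-\operatorname{Var}Q/2T=O(1/T)$, uniformly in time.

*Proof.* For finitely many modes, time-reversal symmetry gives the exchange fluctuation relation $P_t(-Q)=e^{-\beta Q}P_t(Q)$ [18]. This relation survives weak limits, and it implies $\langle Q\rangle=\langle Q\tanh(\beta Q/2)\rangle$. Since $0\le x^2-x\tanh x\le x^4/3$, we find

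$$
0\le\langle Q^2\rangle-2T\langle Q\rangle\le\frac{\beta^2\langle Q^4\rangle}{12},\qquad 0\le\langle Q\rangle\le\frac{\beta\langle Q^2\rangle}{2}.
$$

Therefore $|\operatorname{Var}Q-2T\langle Q\rangle|\le\beta^2\langle Q^4\rangle/4$.

For $|\lambda|\le1/(2\omega_c)$ we have $C_\lambda\le8E_r(\omega_c+T)$. Theorem 1 then gives $\langle e^{\pm Q/E}\rangle\le e\,d_S^4$. Using $x^4\le(4/e)^4e^{|x|}$, we obtain $\langle Q^4\rangle\le26\,d_S^4E^4$, and Eq. (9) follows.

In the unbiased model, $\sigma_x$ times the bath parity commutes with $H$ and $H_B$. Replacing $\rho_S$ by $(\rho_S+\sigma_x\rho_S\sigma_x)/2$ therefore leaves $P_t$ unchanged. This state equals $\mathbb 1/2$ when $\langle S_x\rangle=0$. ∎

## V. Conclusions

We have shown that the full heat distribution of a strongly coupled open system can be obtained, with a guaranteed total variation error, from ordinary simulations of that system with one extra qubit. For the spin-boson model at positive temperature, the number of simulations is polylogarithmic in the inverse error and independent of the evolution time.

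The results have three limitations. First, Theorem 3 takes the accuracy of each simulation as an input and does not certify the singular-value truncations inside TEMPO. Second, the constants are conservative. For $\Omega=1$, $T=\omega_c=5$, $\alpha=0.1$ and $\nu=14$, Eq. (8) gives only $\kappa\approx4\times10^{-4}$, so it establishes the scaling but would overestimate the grid needed in practice. Third, the time-independent count requires $S$ to be invertible. Some condition of this kind is necessary, since an eigenstate of $H_S$ annihilated by $S$ has $\chi_t\equiv1$. We have not determined whether excluding such states is sufficient.

The proof of Theorem 2 also applies to a driven $H_S(s)$, with the supremum of $\|[H_S(s),S]\|$ in the choice of $\nu$. The resolution needed for driven heat statistics is thus controlled as well, although the width of the distribution can then grow with time.

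## Appendix A: Exponential moments of the heat

Define the unitary group $e^{-itL}=e^{-itL_B}U(t,0)$, and put $z=\lambda/2$. Then $\langle e^{\lambda Q}\rangle=\|e^{zL_B}e^{-itL}\Psi_0\|^2$. Since $L_B\Psi_0=0$, for real $u$ we have

$$
e^{iuL_B}e^{-itL}\Psi_0=U(u,0)\,e^{-itL}\,U(u,0)^\dagger\Psi_0. \tag{A1}
$$

We will continue the right side analytically to $|\operatorname{Im}u|<1/(2\omega_c)$. By the spectral theorem, its value at $u=-iz$ is then $e^{zL_B}e^{-itL}\Psi_0$.

Let $\Pi_\sigma$ be the spectral projections of $S$. Expanding in $H_S$ alone gives

$$
U(u,0)=\sum_{n\ge0}\ \sum_{\sigma_0,\dots,\sigma_n}\int_{0<y_1<\dots<y_n<1}O_\sigma\otimes W_\sigma\;d^ny,
$$

with

$$
O_\sigma=(-iu)^n\Pi_{\sigma_n}H_S\cdots H_S\Pi_{\sigma_0},\qquad W_\sigma=\mathcal T\exp\Big[-iu\int_0^1\sigma(y)B(uy)\,dy\Big].
$$

Here $\sigma(y)$ is the step function with values $\sigma_0,\dots,\sigma_n$ and jumps at the $y_i$, and $\mathcal T$ orders in $y$. The summed and integrated norms of the $O_\sigma$ are at most $d_Se^{d_S|u|\|H_S\|}$.

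Let $W^t_\sigma=e^{itL_B}W_\sigma e^{-itL_B}$. For real $u$ this is a displacement operator, so $W_\sigma^tU(t,0)=U_b(t,0)W_\sigma^t$. Here $U_b$ is the propagator of $H_S+S[B(s)+b(s)]$, with

$$
b(s)=-iu\int_0^1\sigma(y)K(t-s+uy)\,dy
$$

and

$$
K(w)=[B(w),B(0)]=2\alpha\big[(\omega_c^{-1}+iw)^{-2}-(\omega_c^{-1}-iw)^{-2}\big].
$$

Each term of Eq. (A1) therefore has the form

$$
O_\sigma e^{-itL_B}U_b(t,0)\,\big[O_{\sigma'}^\dagger\psi\otimes W_\sigma^tW_{\sigma'}^\dagger|0\rangle\big]. \tag{A2}
$$

The adjoints are taken at real $u$, before continuation.

The Dyson series in $b$ shows that $U_b$ is analytic in $u$ and that $\|U_b\|\le\exp(\|S\|\int_0^t|b|)$. For $|y|\le1/(2\omega_c)$,

$$
\int_0^\infty|K(s+iy)|\,ds\le\frac{2\pi\alpha\omega_c}{1-\omega_c^2y^2}\le9E_r .
$$

At $u=-iz$ we thus have $\|U_b\|\le e^{9|z|\|S\|^2E_r}$, for every $t$.

It remains to bound the bath vector in Eq. (A2). Let $x$ run over two consecutive copies of $[0,1]$, in operator order. On one copy, assign the weight $q=u\sigma(y)$ and the time $w=t+uy$. On the other, assign $q=-u\sigma'(y)$ and $w=uy$. Normal ordering gives

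$$
W_\sigma^tW_{\sigma'}^\dagger|0\rangle=\exp\Big[-\iint_{x\succ x'}q_xq_{x'}C(w_x-w_{x'})\Big]\,e^{a^\dagger(F)}|0\rangle,
$$

where $F(\omega)=-i\sqrt{G(\omega)}\int q_xe^{i\omega w_x}dx$. This vector is analytic in the stated strip.

At $u=-iz$ we have $\int|q|\le2|z|\|S\|$, $|C(w_x-w_{x'})|\le C_\lambda$ and $\|F\|\le2|z|\|S\|\sqrt{C_\lambda}$. Since $\|e^{a^\dagger(F)}|0\rangle\|=e^{\|F\|^2/2}$, the vector has norm at most $e^{4z^2\|S\|^2C_\lambda}$.

At fixed $t$, the same estimates give bounds that are locally uniform in the strip and independent of $\sigma$ and $\sigma'$. The sum of the terms (A2) is therefore analytic, and

$$
\|e^{zL_B}e^{-itL}\Psi_0\|\le d_S^2\exp\big[2d_S|z|\|H_S\|+9|z|\|S\|^2E_r+4z^2\|S\|^2C_\lambda\big].
$$

Squaring proves Theorem 1. ∎

## Appendix B: Decay of the characteristic function

### 1. Extracting classical pulses

Take $u>0$. We use the pulse shape

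$$
h(s)=\frac{3\nu}{8\pi}\Big(\frac{\sin(\nu s/4)}{\nu s/4}\Big)^4 .
$$

It has unit integral and second moment $12/\nu^2$. Its Fourier transform $\hat h$ is supported in $[-\nu,\nu]$ and satisfies $|\hat h|\le1$. Put $D=8\pi\lceil1/r\rceil/\nu$. Then

$$
\zeta:=\int_{|s|>D/2}h(s)\,ds\le\frac1\pi\Big(\frac8{\nu D}\Big)^3\le\frac{r^3}{\pi^4}.
$$

Divide the start of the time axis into blocks $I_k=[(k-1)D,kD]$, for $k=1,\dots,N_b$, where $N_b=\lfloor\min(u,t)/D\rfloor$. Let $s_k$ be their centres and let $h_k(s)=h(s-s_k)$. The blocks lie inside the time range of $U(t,0)^\dagger$ and outside that of $U(t+u,u)$.

Choose a pulse amplitude $\gamma$, and put $A=\gamma\|S\|$, such that

$$
A^2=\min\{r^2/4,\ 2\pi^2\|S\|^2G_\nu/\nu\}.
$$

Because $D$ is a multiple of $\pi/\nu$, the functions $e^{-i\omega s_k}/\sqrt{2\nu}$ are orthonormal on $[-\nu,\nu]$. For a test function $f$ with $\hat f(\omega)=\int f(s)e^{i\omega s}ds$, Bessel's inequality gives

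$$
\gamma^2\sum_k\Big|\int h_kf\Big|^2\le\frac{\gamma^2\nu}{2\pi^2}\int_{-\nu}^\nu|\hat f|^2d\omega\le\int G|\hat f|^2d\omega .
$$

Thus the kernel $C(s-s')-\gamma^2\sum_kh_k(s)h_k(s')$ is positive semidefinite. It is therefore the vacuum correlation function of a linear Bose field $B'(s)$.

Let the $x_k$ be independent standard Gaussian variables, with expectation $\mathbb E$. The field

$$
B'(s)+\gamma\sum_kx_kh_k(s)
$$

has the same correlation kernel as $B(s)$. We may use it in Eq. (1), provided we also average over the $x_k$.

### 2. One pulse contracts the evolution

Let $\mathcal U_k(x)$ be the propagator across $I_k$ of $H_S+SB'(s)+\gamma xh_k(s)S$. We claim that

$$
\|\mathbb E\,\mathcal U_k(x)\|\le1-\theta,\qquad\theta=r^2A^2/5. \tag{B1}
$$

Pass to the interaction picture of $H_S+SB'(s)$, with origin at $s_k$. Write $\hat S(s)$ for the evolved operator $S/\|S\|$. The field term commutes with $S$, so

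$$
\|\hat S(s)-\hat S(s_k)\|\le|s-s_k|\,\|[H_S,S]\|/\|S\|\le r\nu|s-s_k|/14 .
$$

This bound is independent of the strength of $B'$. For $Z=\int_{I_k}h_k(s)\hat S(s)ds$ and any unit vector $\xi$, it gives

$$
\|Z\xi\|\ge r(1-\zeta)-r\sqrt{12}/14\ge0.74\,r .
$$

Up to unitary factors that do not depend on $x$, the averaged Dyson series is $1-A^2Y+\mathcal R$, where

$$
Y=\iint_{s>s'}h_k(s)h_k(s')\hat S(s)\hat S(s')\,ds\,ds'
$$

and the integral runs over $I_k\times I_k$. We have $\|Y\|\le\tfrac12$, $Y+Y^\dagger=Z^2$ and $\|\mathcal R\|\le e^{A^2/2}-1-A^2/2$. Hence

$$
\|(1-A^2Y)\xi\|^2\le1-0.547\,r^2A^2+A^4/4 .
$$

Using $A^2\le r^2/4$, we conclude that

$$
\|\mathbb E\,\mathcal U_k\|\le1-0.273\,r^2A^2+\tfrac18(1+e^{1/8})A^4\le1-\theta .
$$

### 3. Combining the pulses

Split each pulse into its part inside its own block and its tail. Expand both propagators in Eq. (1) in the tails only. The series converges absolutely under $\mathbb E$, because the tails are bounded perturbations linear in the $x_k$.

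Consider a term with $m_k$ insertions from the tail of pulse $k$. It carries the factor $\prod_kx_k^{m_k}$. Apart from this factor, $x_k$ appears only in the part of the operator product that lies in $I_k$. The blocks occupy disjoint stretches of that product, so the expectation factorises into an ordered product of block averages. Everything outside the blocks is a unitary or an insertion of $S$.

Extract a factor $\|S\|$ from every insertion, including those that other pulses make inside $I_k$. The average for block $k$ is then bounded as follows.

- If $m_k=0$ and no insertion lies in $I_k$, the bound is $1-\theta$, by Eq. (B1).
- If $m_k=0$ and some insertion lies in $I_k$, the bound is $\mu_0=1$.
- If $m_k=1$, the bound is $\mu_1=A$. Indeed, the block operator differs from its value at $x_k=0$ by at most $A|x_k|$, and $\mathbb E\,x_k=0$.
- If $m_k\ge2$, the bound is $\mu_{m_k}=\mathbb E|x|^{m_k}$.

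Each insertion removes at most two blocks from the first case, namely the block it belongs to and the block it lies in. The product of the block bounds is therefore at most

$$
(1-\theta)^{N_b-2\sum_km_k}\prod_k\mu_{m_k}.
$$

The tail of each pulse has integral at most $2\zeta$ over the two branches. Summing over insertion times and numbers gives

$$
|\chi_t(u)|\le\Big[(1-\theta)\sum_{m\ge0}\frac{\mu_my^m}{m!}\Big]^{N_b},\qquad y=\frac{2A\zeta}{(1-\theta)^2}\le0.023\,r^3A .
$$

For $y\le1$ the sum is at most $1+Ay+y^2$, and hence at most $1+0.024\,r^2A^2$. The square bracket is thus at most $e^{-r^2A^2/6}$. Finally, $N_b\ge\min(u,t)/D-1$ and $r^2A^2/6\le1/24$. This proves Theorem 2 with $\kappa=r^2A^2/(6D)$. ∎

## Appendix C: Large counting fields

The commutation relations give

$$
[a(\omega),U(t,0)]=-i\sqrt{G(\omega)}\int_0^te^{i\omega s}\,U(t,s)SU(s,0)\,ds .
$$

Iterating this identity yields the $n$-particle components of $U(t,0)\Psi_0$, and therefore

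$$
\varphi(u)=\sum_{n\ge1}\frac1{n!}\int_{[0,t]^{2n}}\langle\Phi_n(\mathbf s),\Phi_n(\mathbf s')\rangle\prod_{i=1}^nC(s_i-s_i'-u)\,d\mathbf s\,d\mathbf s'. \tag{C1}
$$

Here $\Phi_n(\mathbf s)$ is the vacuum component of the evolved vector with $S$ inserted at the times $s_1,\dots,s_n$. Unitarity gives $\|\Phi_n\|\le\|S\|^n$. A similar bound on insertions underlies Refs. [7,8].

Put $x_n=\omega_c^{-1}+n\beta$ and $\phi(x)=(x+iw)^{-2}+(x-iw)^{-2}$. Then

$$
C(w)=2\alpha\Big[(x_0+iw)^{-2}+\sum_{n\ge1}\phi(x_n)\Big],
$$

with the sum absent at $T=0$. This function is analytic for $\operatorname{Re}w\neq0$.

The sum differs from

$$
T\int_{x_0}^\infty\phi\,dx=\frac{2Tx_0}{(x_0+iw)(x_0-iw)}
$$

by at most $\int|\phi'|\,dx\le8/(\operatorname{Re}w)^2$. Since $|x_0\pm iw|\ge|\operatorname{Re}w|$, it follows that $\|S\|^2|C(w)|\le c_B/(\operatorname{Re}w)^2$.

The series (C1) thus converges locally uniformly for $\operatorname{Re}u>t$, and

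$$
|\varphi(u)|\le\exp\Big[\frac{c_Bt^2}{(\operatorname{Re}u-t)^2}\Big]-1 .
$$

For $\operatorname{Re}u\ge u_*$, the exponent is at most $(u_*/\operatorname{Re}u)^2\le1$. The inequality $e^x-1\le2x$ on $[0,1]$ then gives Eq. (6). ∎

## Appendix D: Accuracy of the reconstruction

### 1. Error decomposition

By Theorem 1, $P_t(|Q|>R)\le2Me^{-R/2\omega_c}=\varepsilon/8$. Periodise $f_t$ with period $2R$ and restrict the result to $[-R,R]$. This changes $f_t$ by at most $\varepsilon/4$ in $L^1$, and the new function has Fourier coefficients $\varphi(k\eta)/2R$. The Cauchy–Schwarz inequality and Parseval's identity give

$$
\|\tilde P-P_t\|_1\le|\tilde p-p_0|+\frac\varepsilon4+\mathcal E,\qquad\mathcal E^2=\sum_k|\tilde\varphi_k-\varphi(k\eta)|^2. \tag{D1}
$$

Note that $R\le c\ell$ and $u_*\le c(1+t)$. For $V\ge u_*$, the Lemma also gives

$$
\sum_{|k|\eta>V}|\varphi(k\eta)|^2\le cRu_*^4/V^3. \tag{D2}
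$$

### 2. General rule

Choose $V=2^nu_*$, with the smallest $n\ge1$ for which the right side of Eq. (D2) is at most $\varepsilon^2/64$. Set $\tilde\varphi_k=0$ for $|k|\eta>V$. Then $n\le c\ln[(2+t)/\varepsilon]$, and the number of retained coefficients is

$$
N_F\le c\,(Ru_*)^{4/3}\varepsilon^{-2/3}.
$$

Take $\tilde p=\operatorname{Re}\tilde\chi(u_*\delta^{-1/2})$. The Lemma gives $|\tilde p-p_0|\le3\delta$. Evaluating the coefficients with $|k|\eta\le2u_*$ directly takes at most $cRu_*$ further values.

For $1\le j<n$, interpolate $\tilde\chi-\tilde p$ at $q+1$ Chebyshev points of $[2^ju_*,2^{j+1}u_*]$. The Bernstein ellipse of parameter $3$ for this interval lies in $\operatorname{Re}u\ge u_*$, where $|\varphi|\le2$. Interpolation of exact data therefore has error at most $4\cdot3^{-q}$, and errors in the data are amplified by at most $1+(2/\pi)\ln(q+1)$ [19]. Consequently,

$$
\mathcal E\le\frac\varepsilon8+c\sqrt{N_F}\,\big[\delta\ln(q+2)+3^{-q}\big].
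$$

Take $q=\lceil c\ln[(2+t)/\varepsilon]\rceil$ and $\delta=\varepsilon^2/[c(1+t)]$, with large enough constants. Then the right side of Eq. (D1) is at most $\varepsilon$. The number of evaluations is

$$
N\le cRu_*+n(q+1)+1\le c\,\ell(\ell+t).
$$

Both $V$ and $u_*\delta^{-1/2}$ are at most $c(1+t)^{3/2}/\varepsilon$. This proves Theorem 3(a).

### 3. Long-time rule

Suppose that Theorem 2 applies and that $t\ge u_0$. Then $p_0\le2e^{-\kappa t}$ and $|\varphi(u)|\le4e^{-\kappa\min(|u|,t)}$. Put $V=u_*e^{\kappa t/2}$, and split $\mathcal E^2$ into four ranges.

| Range of $\lvert k\rvert\eta$ | Bound on the contribution to $\mathcal E^2$ |
|---|---|
| $[0,u_0]$ | $cRu_0(\delta^2+e^{-2\kappa u_0})$ |
| $(u_0,t]$ | $cRe^{-2\kappa u_0}$ |
| $(t,V]$ | $cRVe^{-2\kappa t}=cRu_*e^{-3\kappa t/2}$ |
| $(V,\infty)$ | $cRu_*e^{-3\kappa t/2}$, by Eq. (D2) |

Since $u_*e^{-\kappa t/2}\le c$, their sum obeys

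$$
\mathcal E^2\le cRu_0\,(\delta^2+e^{-\kappa u_0}),
$$

uniformly in $t\ge u_0$. Choose $u_0=c\ell$ and $\delta=\varepsilon/(c\ell)$, with large enough constants. Then the right side of Eq. (D1) is at most $\varepsilon$, and the number of evaluations is at most $1+Ru_0/\pi\le c\ell^2$.

For $t<u_0$, the general rule already gives $N\le c\ell^2$ with $\delta=\varepsilon^2/(c\ell)$. This proves Theorem 3(b). ∎
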